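\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Chapman's evil determinant\\ from two Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vsemirnov's theorem, conjectured by Chapman, which evaluates
$\det\bigl[\bigl(\frac{j-i}{p}\bigr)\bigr]_{0\le i,j\le (p-1)/2}$ for primes $p\equiv1\pmod 4$.
After a suitable constant is added to every entry, the determinant is, up to a scalar, a quotient of two $p\times p$ Vandermonde determinants. The case $p\equiv3\pmod4$ and a generalization due to Wang, Wu and Ni follow from the same computation.
\end{abstract}

\section{Introduction}

Let $p=2n+1$ be an odd prime and let $\chi$ be the Legendre symbol modulo $p$. Put
\[
C=\bigl[\chi(j-i)\bigr]_{0\le i,j\le n},\qquad
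D(x)=\det\bigl[x+\chi(j-i)\bigr]_{0\le i,j\le n}.
\]
For $p\equiv1\pmod4$, let $\varepsilon>1$ be the fundamental unit and $h$ the class number of $\mathbb Q(\sqrt p)$. Define $\eta$ and $a,b\in\mathbb Q$ by
\[
\eta=a+b\sqrt p=\varepsilon^{(2-\chi(2))h}=
\begin{cases}
\varepsilon^{h},&p\equiv1\pmod 8,\\
\varepsilon^{3h},&p\equiv5\pmod 8.
\end{cases}
\]

\begin{thm}[Vsemirnov \cite{V13}]\label{main}
If $p\equiv1\pmod4$, then $\det C=-a$.
\end{thm}

\paragraph{Previous work.}
Chapman \cite{C04} evaluated Hankel analogues of $D(x)$ using Gauss sums and Dirichlet's class number formula. For the Toeplitz matrix $C$ he conjectured Theorem~\ref{main}, and that $\det C=1$ when $p\equiv3\pmod 4$; this was his ``evil determinant problem'' \cite{C12}. Vsemirnov proved the case $p\equiv3\pmod4$ in \cite{V12} and Theorem~\ref{main} in \cite{V13}. The proof in \cite{V13} has four parts:
\begin{enumerate}
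\item a decomposition of $C$ into five matrices, verified by Lagrange interpolation;
\item the evaluation of $\det[(u_i+v_j)/(1+u_iv_j)]$ and of a bordered version of it, using Cauchy's determinant;
\item the evaluation of two cyclotomic products by the class number formula;
\item an argument with units and the prime $1-\zeta$ of $\mathbb Z[\zeta]$, where $\zeta=e^{2\pi\mathrm i/p}$, showing that the remaining factors multiply to $1$.
\end{enumerate}
To my knowledge, no simpler proof has appeared. Later work builds on the same decomposition. Wang, Wu and Ni \cite{WWN} used it to prove Sun's conjecture that
\begin{equation}\label{sun}
D(x)=\begin{cases}\chi(2)\,pb\,x-a,&p\equiv1\pmod4,\\ 1,&p\equiv3\pmod4,\end{cases}
\end{equation}
and it is also the starting point of the 2026 work of Yang and Zhang \cite{YZ} on a minor of $C$.

\paragraph{What is new.}
The evaluations are known; the contribution is the proof. Take the Vandermonde matrix on the $p$-th roots of unity, and negate the nodes $\zeta^k$ for which $k$ is a non-residue. Even powers of the nodes do not change. So the quotient of the new matrix by the old one has only $n+1$ nontrivial columns, and its determinant is a multiple of a single value of $D$. For $p\equiv1\pmod4$ this gives
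\[
D\bigl(\chi(2)/\sqrt p\,\bigr)=\eta^{-1},
\]
and Theorem~\ref{main} is the rational part of this identity.

Parts 1, 2 and 4 above are not needed, and part 3 becomes a direct substitution. We use no result from the papers just cited. The use of Gauss sums and the class number formula goes back to \cite{C04}, and the numbers $\chi(k)\zeta^k$ with $1\le k\le n$ already occur in \cite{V13}, as parameters of the Cauchy-type determinant.

\section{Notation and classical facts}

Let $R$ and $N$ be the sets of nonzero squares and of non-squares modulo $p$, and let $S=R\cup\{0\}$. Thus $|R|=|N|=n$. Recall that
\[
\chi(2)=(-1)^{(p^2-1)/8}=(-1)^{n(n+1)/2},\qquad \prod_{d=1}^{p-1}(1-\zeta^d)=p .
\]
For $p\nmid d$ put
\begin{equation}\label{f}
f(d)=\frac{1+\zeta^d}{1-\zeta^d}=\frac{1-\zeta^{2d}}{(1-\zeta^d)^2},
\qquad\text{so that}\qquad \prod_{d=1}^{p-1}f(d)=\frac1p .
\end{equation}
We quote two textbook theorems, both of which are also used in \cite{V13}.

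\medskip\noindent
\textbf{Gauss sums} \cite[Ch.~6]{IR}. For every integer $m$,
\begin{equation}\label{gauss}
\sum_{k=0}^{p-1}\chi(k)\zeta^{km}=\chi(m)\,g,\qquad
g=\begin{cases}\sqrt p,&p\equiv1\pmod4,\\ \mathrm i\sqrt p,&p\equiv3\pmod4.\end{cases}
\end{equation}

\noindent
\textbf{Dirichlet's class number formula} \cite[Ch.~5, \S4]{BS}. If $p\equiv1\pmod4$, then
$\varepsilon^h=\prod_{k=1}^{n}\sin(\pi k/p)^{-\chi(k)}$.
We use this in the well-known form
\begin{equation}\label{dir}
P(m):=\prod_{l\in N}(1-\zeta^{ml})=\sqrt p\;\varepsilon^{\chi(m)h}\qquad(p\nmid m).
\end{equation}
To obtain it, note that $-N=N$, $-R=R$ and $(1-\zeta^k)(1-\zeta^{-k})=4\sin^2(\pi k/p)$. So the products of $1-\zeta^k$ over $N$ and over $R$ are positive, with quotient $\varepsilon^{2h}$ and product $p$. They are therefore $\sqrt p\,\varepsilon^{h}$ and $\sqrt p\,\varepsilon^{-h}$, which is \eqref{dir}.

\section{The proof}

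\begin{prop}\label{key}
Let $p$ be an odd prime and $t=\chi(2)/g$. Then
\[
D(t)=p^{(n+1)/2}\prod_{k\in S,\ l\in N}f(l-k).
\]
\end{prop}

\begin{proof}
Let $s_k=1$ for $k\in S$ and $s_k=-1$ for $k\in N$. Consider the $p\times p$ matrices
\[
F=\bigl[(\zeta^{k})^m\bigr],\qquad X=\bigl[(s_k\zeta^{k})^m\bigr],
\]
with rows $0\le k\le p-1$ and columns $1\le m\le p$. We compute $\det X/\det F$ in two ways.

First, $(F^{-1})_{rk}=\zeta^{-rk}/p$. Since $s_0=1$ and $s_k=\chi(k)$ for $k\neq0$, formula \eqref{gauss} gives, for $1\le r,m\le p$,
\[
(F^{-1}X)_{rm}=\frac1p\sum_{k=0}^{p-1}s_k^m\,\zeta^{k(m-r)}=
\begin{cases}
\delta_{rm},&m\text{ even},\\[2pt]
\bigl(1+\chi(m-r)g\bigr)/p,&m\text{ odd}.
\end{cases}
\]
Expanding the determinant along the even columns leaves the principal minor with $r=2i+1$ and $m=2j+1$, where $0\le i,j\le n$. Its entries are
\[
\frac{1+\chi(2)\chi(j-i)g}{p}=\frac{t+\chi(j-i)}{pt}.
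\]
Hence
\begin{equation}\label{one}
\frac{\det X}{\det F}=\frac{D(t)}{(pt)^{n+1}} .
\end{equation}

Second, Vandermonde's formula $\det[x_k^m]=\prod_k x_k\prod_{k<l}(x_l-x_k)$ gives
\[
\frac{\det X}{\det F}=\prod_k s_k\ \prod_{k<l}\frac{s_l\zeta^l-s_k\zeta^k}{\zeta^l-\zeta^k}.
\]
The fraction on the right is symmetric in $k$ and $l$. It equals $1$ if $k,l\in S$, it equals $-1$ if $k,l\in N$, and it equals $f(l-k)$ if $k\in S$ and $l\in N$. Together with $\prod_k s_k=(-1)^n$, the signs multiply to $(-1)^{n+n(n-1)/2}=\chi(2)$. Hence
\begin{equation}\label{two}
\frac{\det X}{\det F}=\chi(2)\prod_{k\in S,\ l\in N}f(l-k).
\end{equation}

Finally, $(pt)^{n+1}=\chi(2)\,p^{(n+1)/2}$. For even $n$ this holds because $pt=\chi(2)\sqrt p$. For odd $n$ it holds because $(pt)^2=-p$ and $\chi(2)=(-1)^{(n+1)/2}$. Now compare \eqref{one} and \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
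We evaluate the product in Proposition~\ref{key}. By \eqref{f} and \eqref{dir}, the factors with $k=0$ contribute
\[
\prod_{l\in N}f(l)=\frac{P(2)}{P(1)^2}=p^{-1/2}\,\eta^{-1}.
\]
The other factors correspond to the $n^2$ pairs $(k,l)\in R\times N$. Their differences $l-k$ cover the $2n$ nonzero classes modulo $p$ equally often. Indeed, the pairs with difference $1$ correspond bijectively to those with difference $d$, by $(k,l)\mapsto(dk,dl)$ if $d\in R$, and by $(k,l)\mapsto(-dl,-dk)$ if $d\in N$ (recall that $-1\in R$). So each difference occurs $n/2$ times, and by \eqref{f} these factors contribute $p^{-n/2}$. Proposition~\ref{key} now reads
\[
D(t)=\eta^{-1},\qquad t=\chi(2)/\sqrt p .
\]

Next we check the classical fact that $\eta$ has norm $-1$. Take $m\in N$ and let $\sigma$ be the automorphism $\zeta\mapsto\zeta^m$ of $\mathbb Q(\zeta)$. It sends $\sqrt p$ to $-\sqrt p$ by \eqref{gauss}, and it sends $P(1)$ to $P(m)$. So \eqref{dir} gives $\sigma(\varepsilon^h)=-\varepsilon^{-h}$. As $\eta$ is an odd power of $\varepsilon^h$, we get $\eta^{-1}=-\sigma(\eta)=-a+b\sqrt p$.

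Subtracting the first row of $[x+\chi(j-i)]$ from the other rows shows that $D(x)=\det C+cx$ for some integer $c$. Therefore
\[
\det C+\frac{\chi(2)\,c}{p}\sqrt p=-a+b\sqrt p .
\]
Since $\sqrt p$ is irrational, $\det C=-a$ and $c=\chi(2)\,pb$.
\end{proof}

This also proves the first case of \eqref{sun}. For example, when $p=5$ we have $\eta=2+\sqrt5$ and $D(x)=-2-5x$, so that $D(-1/\sqrt5)=\sqrt5-2=\eta^{-1}$.

\section{Two complements}

Neither of the following is needed for Theorem~\ref{main}.

\paragraph{Sign and parity.}
For $p\equiv1\pmod4$, the integer $\det C$ is negative and even. This was conjectured by Zudilin and Sondow and is Corollary~1 of \cite{V13}. It is negative because $2a=\eta-\eta^{-1}>0$. It is even because each row of $C$ has one zero and an even number $n$ of entries $\pm1$, so that $C$ kills the all-ones vector modulo $2$.

\paragraph{The case $p\equiv3\pmod4$.}
For $d\not\equiv0\pmod p$, the number of pairs $(k,l)\in S\times N$ with $l-k\equiv d$ is $n-|N\cap(N+d)|$. This number is unchanged when $d$ is multiplied by $-1$ or by an element of $R$. Since now $-1\in N$, it does not depend on $d$; this is the classical difference set property of the quadratic residues. There are $n(n+1)$ pairs, so each difference occurs $(n+1)/2$ times. Proposition~\ref{key} and \eqref{f} give
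\[
D(t)=p^{(n+1)/2}\,p^{-(n+1)/2}=1 .
\]
As before, $D(x)=\det C+cx$ with $c\in\mathbb Z$. Since $t$ is not real, $\det C=1$ and $c=0$. This proves the theorem of \cite{V12} and the second case of \eqref{sun}.

\end{document}
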